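\documentclass[a4paper,11pt]{article}
\usepackage[left=2.7cm,right=2.7cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tp}{\mathrm{T}}

\title{\bf Well-posed dissipative hydrodynamics\\ with higher-form symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
First order hydrodynamics of relativistic fluids with any number of higher-form
charges, in any dimension $D\ge3$, is shown to admit a causal, stable and
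well-posed formulation. For $2\le q\le D-3$, resistivity destroys the foliation
by $q$-branes assumed in the theory with
$\text{SO}(q)\times\text{SO}(D-1-q)$ symmetry. That theory is therefore
overdetermined, and the charge density must be a general $q$-form. Its $q+7$
transport coefficients are special values of a larger set, which for $q=2$ has
19 members in $D=6$ and 130 in $D=11$. For every equation of state with positive
susceptibilities and subluminal ideal waves, and every positive symmetric
transport matrix, we construct an explicit fluid frame with one relaxation time.
We prove that in this frame the nonlinear equations are causal and locally
well-posed on arbitrary backgrounds, that all non-constant modes are damped for
all inertial observers, and that small perturbations of equilibrium on a torus
exist for all time and decay exponentially. Viscous and resistive
magnetohydrodynamics at arbitrary field strength is a special case.
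\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A hydrodynamic theory consists of conservation laws and of constitutive
relations, which express the conserved currents in terms of a few slow fields.
Symmetry and the second law of thermodynamics fix the form of these relations.
They do not ensure that the resulting equations determine the future from
initial data, that signals stay within the light cone, or that equilibrium is
stable. For relativistic fluids in the Landau frame these properties are known
to fail~\cite{HL}.

Fluids whose conserved objects are $q$-dimensional have a $q$-form global
symmetry~\cite{GKSW}. The case $q=1$ describes string fluids and
magnetohydrodynamics~\cite{Schubring,GHI,HK17}. Armas, Gath, Jain and
Pedersen~\cite{AGJP} extended the theory to all $q$, taking the fluid to be
foliated by $q$-branes, and found $q+7$ transport coefficients at first order
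for $q>1$. Later developments include the hydrostatic sector and effective
action for $q=1$~\cite{AJ18,GS}; the description of crystals by several
higher-form symmetries~\cite{AJ19}; partition functions and hydrodynamics with
an unrestricted $q$-form chemical potential~\cite{AJ23}; and non-relativistic
ideal $q$-form fluids~\cite{BNL}.

In the same period it was understood that first order hydrodynamics can be made
causal and stable by a choice of fluid frame~\cite{FT,BDN,Kovtun}. For ordinary
fluids there are now local well-posedness theorems~\cite{BDN,SA,Patel} and small
data global results~\cite{Sroczinski}. Armas~\cite{Armas26} has recently shown
that linearly stable and causal frames exist for any equation of state and
transport coefficients, when the fluid is neutral or has one $0$-form charge.
Less is known for higher forms. For $q=1$ in $D=4$, linear stability and
causality were studied in~\cite{AC}, and Hoult and Kovtun~\cite{HK24} showed
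that the linear causality conditions also govern the nonlinear characteristics.
Particular frames have been evolved numerically~\cite{LJAP,LAP}, with the front
velocities in~\cite{LAP} monitored during the evolution. Nonlinear causality
results are also available for plasma models with additional relaxing
fields~\cite{Cordeiro,MD}. We know of no general existence theorem for stable
and causal frames, and no nonlinear well-posedness theorem, for the viscous and
resistive first order theory with any $q\ge1$.

This paper proves such theorems for all $q$ and for any number of charges. Two
obstacles have to be overcome. Anisotropy couples all channels, so the
Routh--Hurwitz analysis used for ordinary fluids is not practical. In addition,
the higher-form conservation law contains a Gauss constraint, which makes the
principal part of the equations degenerate. We deal with the first by finding a
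frame in which the principal part is a sum of squares, and with the second by
embedding the equations in a larger system whose constraint violations obey
Maxwell's equations.

\subsection{Summary of results and organisation of the paper}

In Sec.~\ref{sec:ideal} we write the ideal equations in symmetric form. The
only assumption on the equation of state is
\begin{itemize}
\item[(I)] The susceptibility matrix $\chi$ in \eqref{eq:chi} is positive
definite, and the largest speed $c_*$ of ideal waves is less than 1.
\end{itemize}

In Sec.~\ref{sec:diss} we describe first order transport by a symmetric matrix
$\sigma$ of viscosities and resistivities. We recover the count of~\cite{AGJP}
on foliated states and obtain the count on generic states for $q=2$ in every
dimension. We then exhibit foliated initial data that cannot remain foliated.
The only assumption on transport is
\begin{itemize}
\item[(II)] The symmetric matrix $\sigma$ in \eqref{eq:landau} is positive
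semi-definite, and its kernel contains at most the isotropic expansion.
\end{itemize}
A kernel is allowed so that fluids without bulk viscosity are included.

Secs.~\ref{sec:causal} and~\ref{sec:stable} contain the main result. Let $D=p+1$
with $p\ge2$, and let $s>p/2+2$ be an integer. Suppose that the pressure and
$\sigma$ are smooth and satisfy (I) and (II) on an open set of states, in which
the fields take their values. In the frame \eqref{eq:frame}, with any relaxation
time obeying \eqref{eq:tau}, the following statements hold.
\begin{itemize}
\item[(A)] On any smooth background, smooth data on a spacelike hypersurface
that satisfy the Gauss constraint have a unique smooth solution in a
neighbourhood of the hypersurface. The gradients need not be small. The solution
at a point depends only on the data in its causal past, and it depends
continuously on the data in local $H^{s+1}\times H^s$ norms.
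\item[(B)] Around any homogeneous equilibrium in flat space without external
field strength, every non-constant plane wave with real wavevector has
$\text{Im}\,\omega<0$, for every inertial observer.
\item[(C)] On a flat torus without external field strength, smooth data that
satisfy the Gauss constraint and are sufficiently close in $H^{s+1}\times H^s$
to a homogeneous equilibrium at rest have a solution for all $t\ge0$. It
converges exponentially to a homogeneous equilibrium.
\end{itemize}
Sec.~\ref{sec:discussion} discusses the limitations of these results.
App.~\ref{app:mhd} makes the frame explicit for magnetohydrodynamics and
compares the neutral limit with~\cite{Armas26}.

\section{Ideal order fluids with higher-form symmetries}\label{sec:ideal}

In this section we introduce the ideal currents and extract from their
conservation laws the matrices used in the rest of the paper.

We consider finitely many abelian symmetries of degrees $0\le q_a\le p$ and
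suppress the species label $a$. Thus $J$ is the collection of $(q_a+1)$-form
currents and $F$ is the collection of $(q_a+2)$-form background field strengths.
The product of two $n$-forms is
$\alpha\cdot\beta=\frac1{n!}\alpha_{\mu_1\ldots\mu_n}\beta^{\mu_1\ldots\mu_n}$,
summed over species. Vectors and one-forms are identified using the mostly plus
metric. We repeatedly use
\begin{equation}\label{eq:clifford}
(k\wedge\alpha)\cdot\beta=\alpha\cdot\imath_k\beta~,\qquad
\imath_k(l\wedge\alpha)+l\wedge\imath_k\alpha=(k\cdot l)\,\alpha~.
\end{equation}
A tensor is called spatial if it is orthogonal to the fluid velocity $u$, and
$\perp$ denotes the spatial projection. Latin indices refer to an orthonormal
spatial basis $e_i$, with $\imath_i=\imath_{e_i}$. A dot denotes
$u^\mu\nabla_\mu$.

\subsection{Currents and thermodynamics}

The fluid fields are $\phi=(T,u,\mu)$, with $T>0$ and $u^2=-1$. As
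in~\cite{AJ23}, the chemical potential $\mu$ of each species is an arbitrary
spatial $q_a$-form. The pressure $P(T,\mu)$ may be any rotationally invariant
function. It defines the entropy, charge and energy densities through
\begin{equation}\label{eq:thermo}
\dd P=S\,\dd T+Q\cdot\dd\mu~,\qquad E+P=TS+\mu\cdot Q~.
\end{equation}
The ideal currents are
\begin{equation}\label{eq:ideal}
T^{\mu\nu}_{\rm ideal}=(E+P)u^\mu u^\nu+Pg^{\mu\nu}
-\imath^\mu Q\cdot\imath^\nu\mu~,\qquad J_{\rm ideal}=u\wedge Q~.
\end{equation}
The stress tensor is symmetric because $P$ is unchanged by the rotation
$\delta\mu=\omega^{[ij]}e_i\wedge\imath_j\mu$. We also define
\begin{equation}
h_{ij}=(E+P)\delta_{ij}-\imath_iQ\cdot\imath_j\mu~,\qquad
\hat\chi=\left(\partial Q/\partial\mu\right)_T~.
\end{equation}
The fluid of~\cite{AGJP} has one species with decomposable chemical potential,
$\mu\propto Q\propto\text{Vol}_q$, where $\text{Vol}_q$ is the wedge product of
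$q$ orthonormal vectors tangent to the branes.

\subsection{Conservation equations}

The equations of motion are the vanishing of
\begin{equation}\label{eq:cons}
\cE_T^\nu=\nabla_\mu T^{\mu\nu}-\imath^\nu F\cdot J~,\qquad
\cE_J=\imath^\mu\nabla_\mu J\equiv\nabla\cdot J~.
\end{equation}
We parametrise a variation of the fields by $\psi=(\vartheta,v,m)$, where
\begin{equation}
\delta T=T\vartheta~,\qquad \delta u=v~,\qquad
(\delta\mu)_\perp=m+\vartheta\mu~,
\end{equation}
and call the space of such variations $V$. In particular
$\nabla_\mu\phi=(\nabla_\mu\ln T,\nabla_\mu u,T[\nabla_\mu(\mu/T)]_\perp)$ takes
values in $V$. From \eqref{eq:thermo}, $\delta P=(E+P)\vartheta+Q\cdot m$. In
the local rest frame the ideal currents change by
\begin{equation}\label{eq:var}
\begin{gathered}
\delta_\psi T^{00}=\delta E~,\qquad \delta_\psi T^{0i}=h^{ij}v_j~,\qquad
\delta_\psi J=u\wedge\delta Q+v\wedge Q~,\\
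\delta_\psi T^{ij}=\delta P\,\delta^{ij}-\imath^i\delta Q\cdot\imath^j\mu
-\imath^iQ\cdot\imath^j\delta\mu~.
\end{gathered}
\end{equation}
We arrange \eqref{eq:cons} into a spatial $(q-1)$-form $\cC$ and a linear
function $\cE$ on $V$,
\begin{equation}\label{eq:EC}
\cC=\imath_u\cE_J~,\qquad
\cE(\psi')=(v'_\nu-\vartheta'u_\nu)\,\cE_T^\nu+m'\cdot\cE_J
+\imath_{v'}\mu\cdot\cC~.
\end{equation}
The conservation laws are equivalent to $\cE=\cC=0$. The last term in $\cE$ is
the analogue of the term by which Godunov symmetrised
magnetohydrodynamics~\cite{Godunov}.

To evaluate the derivative terms at ideal order it suffices, by linearity, to
take $\nabla_\mu\phi=\xi_\mu\psi$. Write $\xi_0=u^\mu\xi_\mu$ and $k=\xi_\perp$.
Then \eqref{eq:var} and \eqref{eq:clifford} give
\begin{equation}
\begin{aligned}
-u_\nu\cE_T^\nu&=\xi_0\,\delta E+h(k,v)~,\\
\cE_{Tj}&=\xi_0h_{ij}v^i+\vartheta\,h_{ij}k^i+(e_j\wedge Q)\cdot(k\wedge m)
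-\imath_j\mu\cdot\imath_k\delta Q~,\\
(\cE_J)_\perp&=\xi_0\,\delta Q+\imath_k(v\wedge Q)~,\qquad
\cC=\imath_k\delta Q\equiv\sN(k)\psi~,
\end{aligned}
\end{equation}
where $\delta Q$ stands for its spatial part. The last term of the second line
cancels in \eqref{eq:EC}. Hence $\cE=(\xi_0\chi+\sA(k))\psi$, with the
symmetric bilinear forms
\begin{align}
\chi(\psi',\psi)&=\delta'T\,\delta S+\delta'\mu\cdot\delta Q+h(v',v)~,
\label{eq:chi}\\
\sA(k)(\psi',\psi)&=\vartheta'h(k,v)+\vartheta\,h(k,v')
+(v'\wedge Q)\cdot(k\wedge m)+(v\wedge Q)\cdot(k\wedge m')~.\label{eq:A}
\end{align}
We write $\sA(k)=k_i\sA^i$, and similarly for other matrices linear in $k$. The
form $\chi$ is the direct sum of $h$ and the Hessian of $P$. Condition (I)
states that $\chi>0$ and that the eigenvalues of $\chi^{-1}\sA(k)$ for $|k|=1$
have largest modulus $c_*<1$. From now on the norm on $V$ is
$|\psi|^2=\chi(\psi,\psi)$.

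The transpose of $\sN(k)$ maps a spatial $(q-1)$-form $\lambda$ to
$\chi\,(0,0,k\wedge\lambda)$. Since $\sA(k)$ annihilates $(0,0,k\wedge\lambda)$,
\begin{equation}\label{eq:NA}
\sN(k)\chi^{-1}\sA(k)=0~.
\end{equation}
In particular every eigenvector with non-zero speed obeys the constraint
$\sN(k)\psi=0$, so $c_*$ is the speed of a physical wave. Summarising, the ideal
equations are
\begin{equation}\label{eq:Y}
\cE_{\rm ideal}=\chi(\dot\phi+Y)=0~,\qquad
\cC_{\rm ideal}=\sN^i\nabla_i\phi=0~,
\end{equation}
where $Y$ is $\chi^{-1}\sA^i\nabla_i\phi$ plus the Lorentz force term, which
contains no derivatives of $\phi$.

\section{Dissipative fluids with higher-form symmetries}\label{sec:diss}

We now add first order corrections in the Landau frame, count the transport
coefficients, and show that the chemical potential cannot be kept decomposable.

\subsection{Dissipative corrections and the entropy current}

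Let $T_{(1)}^{\mu\nu}$ and $J_{(1)}$ be the first order corrections. Because
$\chi$ is invertible, \eqref{eq:var} shows that a redefinition of $\phi$ sets
$u_\mu T_{(1)}^{\mu\nu}=0$ and $\imath_uJ_{(1)}=0$. We call this the Landau
frame. On shell, the canonical entropy current
$S^\mu=(Pu^\mu-T^{\mu\nu}u_\nu-\mu\cdot\imath^\mu J)/T$ satisfies
\begin{equation}\label{eq:divS}
\nabla_\mu S^\mu=-T_{(1)}^{\mu\nu}\,\nabla_{(\mu}\frac{u_{\nu)}}T
-J_{(1)}\cdot\left(\dd\frac\mu T+\frac1T\imath_uF\right)~.
\end{equation}
The ideal terms cancel by \eqref{eq:thermo} and
$J_{\rm ideal}\cdot\dd(\mu/T)=Q\cdot\mathscr L_u(\mu/T)$.

We adopt the usual principles of hydrodynamics: equilibrium is generated by a
local partition function, entropy production is non-negative, and Onsager's
relations hold~\cite{HLR,AJ18,AJ23}. We restrict to non-anomalous fluids that
are invariant under the inversion of all spacetime coordinates, combined with
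those charge conjugations that make every current even. For one species this
follows from invariance under parity, charge conjugation and time reversal. The
transformation fixes each homogeneous state and reverses the sign of each
one-derivative scalar, so the partition function has no first order terms.

The corrections are then linear in the two structures that multiply them in
\eqref{eq:divS}. The components of these structures along $u$ contain
$\dot\phi$ and are eliminated by \eqref{eq:Y}. What remains is
\begin{equation}
X=(X_T,X_J)=\left(\nabla_{(i}u_{j)},\
\left[T\dd(\mu/T)+\imath_uF\right]_\perp\right)\in
W=\text{Sym}^2\mathbb R^p\oplus\bigoplus_a\Lambda^{q_a+1}\mathbb R^p~.
\end{equation}
The first order constitutive relations and the entropy production are therefore
\begin{equation}\label{eq:landau}
(T_{(1)},J_{(1)})=-\sigma(T,\mu)X~,\qquad
T\nabla_\mu S^\mu=X\cdot\sigma X\equiv|X|_\sigma^2~.
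\end{equation}
The matrix $\sigma$ is symmetric by Onsager's relations and non-negative by the
second law. For later use, the derivative part of $X$ is $\sB^i\nabla_i\phi$,
with
\begin{equation}
\sB(k)\psi=\left(k_{(i}v_{j)},\ k\wedge m\right)~.
\end{equation}
The trace-free part of $k_{(i}v_{j)}$ has squared norm
$\frac12|k|^2|v|^2+(\frac12-\frac1p)|k\cdot v|^2$. As $p\ge2$, condition (II)
thus gives a constant $C$, depending on the state, such that
\begin{equation}\label{eq:korn}
|k|^2|v|^2+|k\wedge m|^2\le C\,|\sB(k)\psi|_\sigma^2~.
\end{equation}

\subsection{Counting the transport coefficients}

In this subsection and the next we take one species, and impose parity and
charge conjugation separately. At a given state, $\sigma$ must be invariant
under the stabiliser of $\mu$ in $\text{O}(p)\times\mathbb Z_2$. Any invariant
value extends to a covariant function of $\mu$ by averaging over the group, so
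there is no further restriction. An absolutely irreducible representation that
occurs $n$ times in $W$ contributes $n(n+1)/2$ coefficients. Spatial inversion,
combined with charge conjugation for odd $q$, lies in every stabiliser and
prevents $X_T$ from mixing with $X_J$.

For decomposable $\mu\neq0$ and $2\le q\le p-2$, the stabiliser is
$\text{O}(q)\times\text{O}(p-q)$. The symmetric tensors contain two singlets and
three other inequivalent representations, giving 6 viscosities. The
$(q+1)$-forms with $I+1$ indices transverse to the branes form the
representation $\Lambda^I\mathbb R^q\otimes\Lambda^{I+1}\mathbb R^{p-q}$. Each
has one resistivity $\Omega_I$, for $0\le I\le\min(q,p-q-1)$. The total is
$7+\min(q,p-q-1)$. This is the $q+7$ of~\cite{AGJP} whenever there are enough
transverse directions, and $\Omega_0$ is the diffusion coefficient of that work.

Now let $q=2$ and $p=2r$ or $2r+1$. A generic state is
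$\mu=\sum_{b=1}^r\mu_b\,e_{2b-1}\wedge e_{2b}$, with $|\mu_b|$ distinct and
non-zero. Its stabiliser is generated by the rotations of the $r$ planes, by
the simultaneous reflection of all planes combined with charge conjugation and,
for odd $p$, by the reflection of $e_p$. Each pair of opposite non-zero weights
gives an absolutely irreducible doublet. Let $\ell_b$ be the weight of the
$b$-th plane.

For $p=2r$, the symmetric tensors contain $r$ singlets and, once each, the $r^2$
doublets $2\ell_b$ and $\ell_b\pm\ell_c$. The three-forms contain each doublet
$\ell_b$ with multiplicity $r-1$ and, once each, the $4\binom r3$ doublets
$\ell_b\pm\ell_c\pm\ell_d$. For $p=2r+1$ there is one more singlet among the
symmetric tensors. There are also representations odd under $e_p\to-e_p$: $r$
distinct doublets among the symmetric tensors, and $r(r-1)$ distinct doublets
and $r$ copies of one one-dimensional representation among the three-forms. The
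number of coefficients is therefore
\begin{equation}\label{eq:count}
n_{p=2r}=\frac{r(r+1)^2}2+4\binom r3~,\qquad
n_{p=2r+1}=n_{p=2r}+\frac{3r^2+3r+2}2~.
\end{equation}
In $D=5,6,10,11$ this gives $9,19,97,130$, compared with $8,9,9,9$ on
decomposable states.

\subsection{Resistivity destroys the brane foliation}\label{sec:foliation}

For $2\le q\le p-2$ a decomposable form has $q(p-q)+1$ parameters, whereas there
are $\binom pq$ conserved densities. The surplus equations are the components of
$\cE_J$ with two or more indices transverse to the branes. They vanish
identically at ideal order and do not appear in the counting of equations
in~\cite{AGJP}. We now show that they do not vanish at first order.

Take flat space with $F=0$ and spatial coordinates
$z^1,\ldots,z^q,y^1,\ldots,y^{p-q}$. At $t=0$, near the origin, let
$u=\partial_t$, let $T$ be constant and let
\begin{equation}\label{eq:data}
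\begin{gathered}
Q=Q_0\,\alpha_1\wedge\alpha_2\wedge\dd z^3\wedge\ldots\wedge\dd z^q~,\\
\alpha_1=\dd z^1+K(z^1\dd y^1+z^2\dd y^2)~,\qquad
\alpha_2=\dd z^2+K(z^1\dd y^2-z^2\dd y^1)~,
\end{gathered}
\end{equation}
with non-zero constants $Q_0$ and $K$. The branes are the surfaces
$y^1+iy^2=\frac K2(z^1+iz^2)^2+\text{const}$. The term of
$\alpha_1\wedge\alpha_2$ linear in $K$ is closed and divergence-free. The
quadratic term is $K^2|z|^2\dd y^1\wedge\dd y^2$, with
$|z|^2=(z^1)^2+(z^2)^2$, and is also divergence-free. The Gauss constraint
therefore holds. Moreover $\mu=(\mu_0/Q_0+\cO(|z|^2))\,Q$, where $\mu_0\ne0$ by
(I). It follows that $X=0$ at the origin.

Suppose that a smooth solution of the Landau frame equations with these data
kept $Q$ decomposable. Consider the component $L=(y^1y^2z^3\ldots z^q)$ of
$\cE_J=0$ at the origin,
\begin{equation}
\partial_tJ^{tL}_{\rm ideal}+\partial_jJ^{jL}_{\rm ideal}
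+\partial_tJ^{tL}_{(1)}+\partial_jJ^{jL}_{(1)}=0~.
\end{equation}
The density $J_{\rm ideal}^{t\,\cdots}$ is decomposable, so its time derivative
at the origin has at most one $y$ index, and the first term vanishes. The second
vanishes because $u=\partial_t$ on the initial slice. The third vanishes because
$J_{(1)}^{tL}=(u_j/u^t)J_{(1)}^{jL}$ is a product of two factors that are zero
at the origin. In the last term the derivative must act on $X$, and only
$j=z^1,z^2$ contribute. The relevant components of $\dd\mu$ have two transverse
indices and equal $\partial_j\mu_L$. The equation thus reads
\begin{equation}\label{eq:nogo}
0=-\Omega_1\left(\partial_{z^1}^2+\partial_{z^2}^2\right)\mu_L
=-4\,\Omega_1\mu_0K^2~,
\end{equation}
which is false whenever $\Omega_1\neq0$. The equations restricted to
decomposable $Q$ have no smooth solution for these data. In the unrestricted
theory the same computation gives $\partial_tQ_L=4\Omega_1\mu_0K^2$.

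The additional densities also appear in the linear spectrum. Around a
decomposable state, take $k$ along the branes and $\psi=(0,0,m)$, where $m$ has
$I\ge2$ transverse indices and $\imath_km=0$. By symmetry $\hat\chi m=\chi_Im$
for a number $\chi_I$. Then $\sA(k)\psi=\sN(k)\psi=0$, and the Landau frame
equations give
\begin{equation}
\omega=-i\,\frac{\Omega_{I-1}}{\chi_I}\,k^2~,\qquad
\text{with multiplicity}\quad\binom{q-1}{I-1}\binom{p-q}I~.
\end{equation}
These diffusive modes are absent from the foliated theory.

\section{Causality and the initial value problem}\label{sec:causal}

In this section we return to the general fluid obeying (I) and (II) and prove
statement (A). We first choose a frame and construct a positive quadratic form
on the gradients. We use it to embed the equations in a symmetric hyperbolic
system, and then show that the solutions of that system solve the conservation
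laws.

\subsection{Choice of fluid frame}

The ideal equations read $\dot\phi+Y=0$. We shift the Landau frame fields by the
same combination with the opposite relative sign,
\begin{equation}\label{eq:frame}
\boxed{\ (T^{\mu\nu},J)=(T^{\mu\nu},J)_{\rm ideal}
+(\delta_\Psi T^{\mu\nu},\delta_\Psi J)-\sigma X~,\qquad
\Psi=\tau\,(\dot\phi-Y)~,\ }
\end{equation}
where $\delta_\Psi$ is given by \eqref{eq:var} and $\tau(T,\mu)$ is a scalar.
Explicitly, $\Psi$ is the variation for which
\begin{equation}\label{eq:explicit}
\begin{gathered}
\delta S=\tau\left(\dot S-S\,\nabla_iu^i\right)~,\qquad
\delta Q=\tau\left(\dot Q_\perp-\imath^i(\nabla_iu\wedge Q)\right)~,\\
\delta u^i=\tau\left(\dot u^i-\nabla^i\ln T
-(h^{-1})^{ij}\,(e_j\wedge Q)\cdot X_J\right)~.
\end{gathered}
\end{equation}
Written in terms of $\phi+\Psi$, the currents \eqref{eq:frame} agree with
\eqref{eq:landau} up to second order terms. They therefore describe the same
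first order fluid. From here on we treat their conservation laws as exact
equations.

The terms with two derivatives of $\phi$ follow from Sec.~\ref{sec:ideal}. The
shift contributes $(\xi_0\chi+\sA)\,\tau(\xi_0-\chi^{-1}\sA)$ to the symbol of
$\cE$, and the cross terms cancel. It contributes
$\tau\sN(\xi_0-\chi^{-1}\sA)=\tau\xi_0\sN$ to the symbol of $\cC$, by
\eqref{eq:NA}. The term $-\sigma X$ is spatial, so it contributes
$-\sB^\tp\sigma\sB$ to $\cE$ and nothing to $\cC$. The principal symbols are
\begin{equation}\label{eq:symbol}
\cE:\ \ \tau\chi\,\xi_0^2-\sM(k)~,\qquad \cC:\ \ \tau\xi_0\,\sN(k)~,\qquad
\sM=\tau\sA\chi^{-1}\sA+\sB^\tp\sigma\sB~.
\end{equation}
The matrix $\sM$ is symmetric and non-negative, whatever the anisotropy.
Symmetric second order principal parts were introduced for ordinary relativistic
fluids by Freist\"uhler and Temple~\cite{FT}, and the damped wave structure
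resembles the relaxation systems of Jin and Xin~\cite{JX}.

Let $\mathfrak D_*$ be the largest eigenvalue of
$\chi^{-1}\sB(k)^\tp\sigma\sB(k)$ over unit $k$, that is, the largest
diffusivity. We take $\tau$ to be any smooth scalar with
\begin{equation}\label{eq:tau}
\tau>\frac{\mathfrak D_*}{1-c_*^2}~.
\end{equation}
Such a function exists because the right hand side is continuous. For $|k|=1$ we
then have $\sM(k)\le(\tau c_*^2+\mathfrak D_*)\chi<\tau\chi$. On any compact set
of states we can thus fix a constant $\kappa>0$ such that
\begin{equation}\label{eq:kappa}
\sM(k)+\kappa\,\sN(k)^\tp\sN(k)<\tau\chi\quad\text{for }|k|=1~,\qquad
\kappa\hat\chi<\tau~.
\end{equation}

\subsection{A positive form on the gradients}

The matrix $\sM(k)$ annihilates $(0,0,k\wedge\lambda)$, so the equation $\cE=0$
does not control all gradients. The missing ones are supplied by $\sN$. For
arbitrary $Z_i=(\vartheta_i,v_i,m_i)\in V$, with $v_{ij}=v_i\cdot e_j$, define
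the quadratic forms
\begin{equation}
\begin{aligned}
\sH_0(Z)&=\tau|\chi^{-1}\sA^iZ_i|^2+|\sB^iZ_i|_\sigma^2+\kappa|\sN^iZ_i|^2~,\\
\sH_1(Z)&=v_{ii}v_{jj}-v_{ij}v_{ji}
+\imath_jm_i\cdot\imath_i\hat\chi m_j-\imath_im_i\cdot\imath_j\hat\chi m_j~.
\end{aligned}
\end{equation}
The form $\sH_0$ is non-negative, and $\sH_1$ vanishes when $Z_i=k_i\psi$. We
claim that $\sH_1$ is positive definite on the kernel of $\sH_0$.

On this kernel, condition (II) gives $e_i\wedge m_i=0$ and
$v_{ij}=a\delta_{ij}+\omega_{ij}$, with $\omega$ antisymmetric. By \eqref{eq:A},
the velocity component of $\sA^iZ_i=0$ is then $h^{ij}\vartheta_i=0$, so
$\vartheta_i=0$. The condition $\sN^iZ_i=0$ becomes $\imath_j\hat\chi m_j=0$,
which removes the last term of $\sH_1$. By \eqref{eq:clifford},
$e_i\wedge\imath_jm_i=m_j-\imath_j(e_i\wedge m_i)=m_j$. Hence on the kernel
\begin{equation}
\sH_1(Z)=p(p-1)a^2+\omega_{ij}\omega_{ij}+m_j\cdot\hat\chi m_j~,
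\end{equation}
which proves the claim.

On the unit sphere in $Z$, the set where $\sH_1\le0$ is compact and does not
meet the kernel, so $\sH_0$ has a positive lower bound there. It follows that
$\sH=\sH_0+\epsilon_1\sH_1$ is positive definite for small $\epsilon_1>0$,
uniformly on compact sets of states. Writing the associated symmetric bilinear
form as $\sH(Z',Z)=Z_i'\sH^{ij}Z_j$, we have shown that
\begin{equation}\label{eq:H}
\sH>0~,\qquad \sH^{ij}k_ik_j=\sM(k)+\kappa\,\sN(k)^\tp\sN(k)~.
\end{equation}

\subsection{Symmetric hyperbolic form}

We next promote the divergence of the charge density to an independent field, as
is done for Maxwell's and Einstein's equations in~\cite{KWB}. For each species
with $q_a\ge1$, introduce a spatial $(q_a-1)$-form $w$ and set
\begin{equation}
\lambda=w-\sN^i\nabla_i\phi~,\qquad f=\dd\lambda~,\qquad f_u=\imath_uf~.
\end{equation}
For species with $q_a=0$ we put $f=0$. Consider the extended system
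\begin{equation}\label{eq:ext}
\cE+\kappa\,\chi\,(0,0,f_\perp)=0~,\qquad \cC+\tau f_u=0~.
\end{equation}
Every solution of the conservation laws solves \eqref{eq:ext} with $\lambda=0$.

The symbol of $\chi\,(0,0,f_\perp)$ is $\sN^\tp(\delta w-\sN\psi)$, and that of
$f_u$ is $\xi_0(\delta w-\sN\psi)$. By \eqref{eq:symbol}, the second derivatives
of $\phi$ cancel in the second equation. Using \eqref{eq:H}, and choosing local
coordinates on spacetime and on the space of fields, \eqref{eq:ext} becomes
\begin{equation}\label{eq:ext2}
\left(\tau\chi\,u^\mu u^\nu-\sH^{ij}e_i^\mu e_j^\nu\right)
\partial_\mu\partial_\nu\phi+\kappa\,\sN^{i\tp}e_i^\mu\partial_\mu w=R_1~,\qquad
u^\mu\partial_\mu w=R_2~.
\end{equation}
Here $R_{1,2}$ are smooth functions of $(x,\phi,\partial\phi,w)$, and the
coefficients on the left depend only on $(x,\phi)$.

Replace $\partial_\nu\phi$ everywhere in \eqref{eq:ext2} by an independent field
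$\phi_\nu$, and add the equations
\begin{equation}\label{eq:red}
u^\mu\partial_\mu\phi=u^\mu\phi_\mu~,\qquad
u^\mu e_i^\nu\left(\partial_\mu\phi_\nu-\partial_\nu\phi_\mu\right)=0~.
\end{equation}
This is a first order quasilinear system for $U=(\phi,\phi_\mu,w)$. To compute
its symbol, describe a variation of $U$ by $\delta\phi$, $\delta w$ and
\begin{equation}
\pi=u^\mu\delta\phi_\mu~,\qquad
Z_i=e_i^\mu\delta\phi_\mu-\kappa\,(\sH^{-1})_{ij}\,\sN^{j\tp}\delta w~.
\end{equation}
Subtract the corresponding multiple of the equation for $w$ from the second
equation in \eqref{eq:red}. The four equations then have symbols
\begin{equation}
\tau\chi\,\xi_0\pi-k_i\sH^{ij}Z_j~,\qquad \xi_0Z_i-k_i\pi~,\qquad
\xi_0\,\delta\phi~,\qquad\xi_0\,\delta w~.
\end{equation}
After the second is multiplied by $\sH$, the symbol is symmetric, with quadratic
form
\begin{equation}\label{eq:sym}
\xi_0\left(\tau|\pi|^2+\sH(Z,Z)+|\delta\phi|^2+|\delta w|^2\right)
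-2\,\sH(k\otimes\pi,Z)~.
\end{equation}
By \eqref{eq:H} and \eqref{eq:kappa},
$\sH(k\otimes\pi,k\otimes\pi)<\tau|k|^2|\pi|^2$ for non-zero $k$ and $\pi$. The
Cauchy--Schwarz inequality now shows that \eqref{eq:sym} is positive definite
for every non-zero $\xi$ with $\xi_0\ge|k|$. This is one full half of the light
cone of the metric.

We use the following standard theorem~\cite{Kato,Majda,Geroch}. Let
$\mathcal A^\mu(x,U)\partial_\mu U=R(x,U)$ have smooth coefficients, with
$\mathcal A^\mu$ symmetric and $\mathcal A^\mu\xi_\mu$ positive definite for the
normal $\xi$ to the initial surface. Then $H^s$ data with $s>p/2+1$ have a
unique local solution in $C^0H^s\cap C^1H^{s-1}$, which depends continuously on
the data and is smooth if they are. On a torus it extends as long as its $H^s$
norm is bounded and its values stay in a compact subset of the domain of the
coefficients. Uniqueness holds in any lens-shaped region swept out by surfaces
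on which $\mathcal A^\mu\xi_\mu$ is positive definite. By \eqref{eq:sym}, all
spacelike surfaces have this property.

\subsection{Propagation of the constraints}

Data for the fluid consist of $\phi$ and its transverse derivative on a
spacelike surface $\cS=\{t=0\}$. They must satisfy the Gauss constraint
\begin{equation}\label{eq:gauss}
\imath_{\dd t}\,\cE_J=0\quad\text{on }\cS~,
\end{equation}
which involves only tangential derivatives of $J$ and so is a condition on the
data alone. We set $\phi_\mu=\partial_\mu\phi$ and $w=\sN^i\nabla_i\phi$ on
$\cS$ and solve the symmetric system. For $s>p/2+2$ the solution $U$ is $C^2$,
which is enough for the steps below.

By \eqref{eq:red}, the one-forms $\varrho=\phi_\mu\dd x^\mu-\dd\phi$ satisfy
$\imath_u\varrho=\imath_u\dd\varrho=0$, and hence $\mathscr L_u\varrho=0$. They
vanish on $\cS$, so they vanish everywhere, and $(\phi,w)$ solves
\eqref{eq:ext}.

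It remains to show that $f=0$. The charge components of \eqref{eq:ext} combine
into
\begin{equation}\label{eq:medium}
\cE_J=-\kappa\hat\chi f_\perp+\tau\,u\wedge f_u~.
\end{equation}
The identities $\dd f=0$ and $\nabla\cdot\cE_J=\nabla\cdot\nabla\cdot J=0$ are
thus the source-free Maxwell equations for $f$ in a medium. Their components
$\imath_u\dd f=0$ and $(\nabla\cdot\cE_J)_\perp=0$ form a linear homogeneous
system for $(f_\perp,f_u)$, with symbols
\begin{equation}
\xi_0f_\perp-k\wedge f_u~,\qquad
\tau\xi_0f_u-\kappa\,\imath_k\hat\chi f_\perp~.
\end{equation}
Multiplying the first by $\kappa\hat\chi$, restricted to the species with
$q_a\geq1$, makes the system symmetric, with quadratic form
\begin{equation}
\xi_0\left(\tau|f_u|^2+\kappa f_\perp\cdot\hat\chi f_\perp\right)
-2\kappa\,(k\wedge f_u)\cdot\hat\chi f_\perp~.
\end{equation}
Since $\kappa\hat\chi<\tau$, this is positive definite for non-zero $\xi$ with
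$\xi_0\ge|k|$. Hence $f$ vanishes if it vanishes on $\cS$.

On $\cS$ we have $\lambda=0$, so $f=\dd t\wedge\alpha$ with
$\alpha=\partial_t\lambda$ spatial. Let $\xi=\dd t$, for which $|k|<\xi_0$. Then
$f_u=\xi_0\alpha$ and $f_\perp=k\wedge\alpha$. Eqs.~\eqref{eq:gauss} and
\eqref{eq:medium} give
\begin{equation}
0=\alpha\cdot\imath_{\dd t}\cE_J=f\cdot\cE_J
=\tau\xi_0^2|\alpha|^2-\kappa\,(k\wedge\alpha)\cdot\hat\chi(k\wedge\alpha)
\ge\tau\left(\xi_0^2-|k|^2\right)|\alpha|^2~.
\end{equation}
Therefore $\alpha=0$ and $f=0$, and \eqref{eq:ext} reduces to $\cE=\cC=0$.

Summarising, data obeying \eqref{eq:gauss} give a solution of all the
conservation laws near each point of $\cS$. Conversely, any solution of the
conservation laws solves the symmetric system with $\lambda=0$, and so inherits
its uniqueness, causal dependence and continuous dependence on the data. By
uniqueness the local solutions patch together. This proves statement (A).

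\section{Stability of equilibrium}\label{sec:stable}

In this section we show that \eqref{eq:tau} also guarantees stability, with no
further inequality. The background is flat and $F=0$. We first treat linear
perturbations and then the nonlinear equations.

\subsection{Linear perturbations}

Let $\psi$ be a linear perturbation of a homogeneous state, and write
$Y=\chi^{-1}\sA^i\partial_i\psi$, $X=\sB^i\partial_i\psi$ and $R=\dot\psi+Y$. In
the rest frame, \eqref{eq:Y} and \eqref{eq:symbol} give
\begin{equation}\label{eq:lin}
\tau\chi\ddot\psi-\tau\sA^i\partial_iY-\sB^{i\tp}\sigma\partial_iX+\chi R=0~,
\qquad(1+\tau\partial_t)\,\sN^i\partial_i\psi=0~.
\end{equation}
Define $\psi_+=\psi+2\tau\dot\psi$ and $\psi_-=\psi-2\tau Y$, so that
$\psi_+-\psi_-=2\tau R$. Then
\begin{equation}
\begin{gathered}
\chi\dot\psi_++\sA^i\partial_i\psi_--2\sB^{i\tp}\sigma\partial_iX=-\chi R~,\\
\chi\dot\psi_-+\sA^i\partial_i\psi_+=\chi R~,\qquad
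2\tau\dot X-\sB^i\partial_i\psi_+=-X~.
\end{gathered}
\end{equation}
The first equation is twice the first equation in \eqref{eq:lin}, and the other
two are identities. Contracting them with $\psi_+/2$, $\psi_-/2$ and $\sigma X$
and adding, we find
\begin{equation}\label{eq:info}
\begin{gathered}
\partial_\mu I^\mu=-\tau|R|^2-|X|_\sigma^2~,\\
I^0=\tfrac14|\psi_+|^2+\tfrac14|\psi_-|^2+\tau|X|_\sigma^2~,\qquad
I^i=\tfrac12\sA^i(\psi_+,\psi_-)-\sB^i\psi_+\cdot\sigma X~.
\end{gathered}
\end{equation}
The current $I^\mu$ plays the role of the information current of~\cite{GAH}. It
is causal, since for any unit vector $k$
\begin{equation}
|k_iI^i|\le\tfrac14|\psi_-|^2+\tau|X|_\sigma^2
+\tfrac1{4\tau}\,\sM(k)(\psi_+,\psi_+)\le I^0~.
\end{equation}
For complex $\psi$ we add the currents of the real and imaginary parts.

Consider a non-zero mode $\psi\propto e^{-i\omega t'+ik'\cdot x'}$, with real
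$k'$, in arbitrary inertial coordinates $(t',x')$. Suppose that
$\text{Im}\,\omega\ge0$. Then $\dot\psi=\varsigma\psi$ with
$\text{Re}\,\varsigma\ge0$. Hence $\psi_+\neq0$ and $I^\mu\partial_\mu t'>0$.
Eq.~\eqref{eq:info} reads
\begin{equation}
2\,\text{Im}\,\omega\ I^\mu\partial_\mu t'=-\tau|R|^2-|X|_\sigma^2~,
\end{equation}
which forces $\text{Im}\,\omega=0$, $R=0$ and $\sigma X=0$. The rest frame
wavevector $k$ is therefore real.

If $k=0$, then $R=0$ gives $\varsigma=0$ and the mode is constant. If $k\ne0$,
then \eqref{eq:korn} gives $v=0$ and $k\wedge m=0$, and the velocity component
of $R=0$ gives $\vartheta=0$. Thus $\sA(k)\psi=0$. The second equation in
\eqref{eq:lin} gives $\sN(k)\psi=0$. By \eqref{eq:H} these conditions imply
$\psi=0$, a contradiction. This proves statement (B).

\subsection{Nonlinear perturbations}

Let space be a flat torus. Choose coordinates $\phi$ on the space of fields that
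vanish at an equilibrium at rest and agree there with $(\vartheta,v,m)$ to
linear order. In this subsection a dot means $\partial_t$, $\nabla$ is the
spatial gradient, $\|\cdot\|$ is the $L^2$ norm, and coefficients written
without an argument are evaluated at $\phi=0$. With $w$ equal to
$\cC_{\rm ideal}$, the exact equations have the form
\begin{equation}\label{eq:nl}
G^{\mu\nu}(\phi)\partial_\mu\partial_\nu\phi+L^\mu(\phi)\partial_\mu\phi=\cO_2~,
\qquad \tau(\phi)\,u^\mu(\phi)\partial_\mu w+w=\cO_2~.
\end{equation}
Here $\cO_2$ denotes terms quadratic in $\partial_\mu\phi$ with smooth
coefficients. The matrices $G^{\mu\nu}=G^{\nu\mu}$ are symmetric by
\eqref{eq:symbol}, and the linearisation of \eqref{eq:nl} is \eqref{eq:lin}.
Define
\begin{equation}
\rho(t)=\|\dot\phi\|_{H^s}+\|\nabla\phi\|_{H^s}~,\qquad
\varepsilon(t)=\|\phi\|_{L^\infty}+\rho(t)~.
\end{equation}
We estimate a smooth solution for as long as $\varepsilon$ is small. The
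positive constants $c$ and $C$ below do not depend on the solution.

Solving \eqref{eq:nl} for $\ddot\phi$ gives $\|\ddot\phi\|_{H^{s-1}}\le C\rho$.
Let $\psi=\partial^\alpha\phi=(\vartheta,v,m)$ for a spatial multi-index with
$1\le|\alpha|\le s$, and build $X$, $Y$, $R$ and $\psi_+$ from it as before. We
use the Sobolev embedding, the algebra property of $H^s$ and Moser's
inequality~\cite{Majda},
\begin{equation}
\|\partial^\alpha(ab)-a\,\partial^\alpha b\|\le
C\left(\|\nabla a\|_{L^\infty}\|b\|_{H^{s-1}}
+\|\nabla a\|_{H^{s-1}}\|b\|_{L^\infty}\right)~.
\end{equation}
They give, with errors measured in $L^2$,
\begin{equation}\label{eq:comm}
G^{\mu\nu}(\phi)\partial_\mu\partial_\nu\psi+\chi R=\cO(\varepsilon\rho)~,
\qquad \sN^i\partial_i\psi=\partial^\alpha w+\cO(\varepsilon\rho)~.
\end{equation}
Contract the first equation with $\psi_+$ and integrate by parts, using the
symmetry of $G^{\mu\nu}$. Derivatives of $G^{\mu\nu}(\phi)$ are $\cO(\rho)$
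pointwise. For the energy
\begin{equation}\label{eq:energy}
\begin{aligned}
\mathcal I_\alpha&=\int\tau\dot\psi\,G^{00}(\phi)\dot\psi
-\tau\partial_i\psi\,G^{ij}(\phi)\partial_j\psi
+\psi\,G^{0\mu}(\phi)\partial_\mu\psi+\tfrac12|\psi|^2\\
&=\int\left(\tfrac14|\psi_+|^2+\tfrac14|\psi|^2+\tau^2|Y|^2
+\tau|X|_\sigma^2\right)+\cO(\varepsilon\rho^2)
\end{aligned}
\end{equation}
we obtain
\begin{equation}\label{eq:d1}
\dot{\mathcal I}_\alpha=\int\left(\partial_\mu\psi\,G^{\mu\nu}\partial_\nu\psi
-2\tau\chi(\dot\psi,R)\right)+\cO(\varepsilon\rho^2)
=-\mathcal D_\alpha+\cO(\varepsilon\rho^2)~,
\end{equation}
where $\mathcal D_\alpha=\int(\tau|R|^2+|X|_\sigma^2)$.

By \eqref{eq:korn} and Parseval's identity,
$\|\nabla v\|^2+\|e_i\wedge\partial_im\|^2\le C\mathcal D_\alpha$. The
temperature gradient is not yet controlled, and we recover it with a
compensating term in the manner of Shizuta and Kawashima~\cite{SK}. By
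\eqref{eq:A}, the velocity component of $Y$ is $\nabla\vartheta$ plus a term
linear in $e_i\wedge\partial_im$, and its other components are linear in
$\nabla v$. Since $\dot\psi=R-Y$, it follows that
\begin{equation}\label{eq:aux}
\|\dot v+\nabla\vartheta\|^2+\|\dot\vartheta\|^2\le C\mathcal D_\alpha~,\qquad
\|Y\|^2+\|\dot\psi\|^2\le C\left(\mathcal D_\alpha+\|\nabla\vartheta\|^2\right)~,
\end{equation}
and therefore
\begin{equation}\label{eq:d2}
\frac{\dd}{\dd t}\int v\cdot\nabla\vartheta
=\int\left(\dot v\cdot\nabla\vartheta-\dot\vartheta\,\nabla\cdot v\right)
\le-\tfrac12\|\nabla\vartheta\|^2+C\mathcal D_\alpha~.
\end{equation}

Two further quantities relax directly. For $w$, divide the second equation in
\eqref{eq:nl} by $\tau(\phi)u^0$, differentiate up to $s$ times, integrate the
advection term by parts and use $\|w\|_{H^s}\le C\rho$. For the mean
$\bar a=\int\dot\phi$, integrate the first equation over space to get
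$\tau\dot{\bar a}+\bar a=\cO(\varepsilon\rho)$. Together these give
\begin{equation}\label{eq:d3}
\frac{\dd}{\dd t}\left(\|w\|_{H^s}^2+|\bar a|^2\right)
\le-\frac2\tau\left(\|w\|_{H^s}^2+|\bar a|^2\right)+C\varepsilon\rho^2~.
\end{equation}
Finally, \eqref{eq:H}, Parseval's identity and \eqref{eq:comm} bound the full
gradient,
\begin{equation}\label{eq:ell}
\|\nabla\psi\|^2\le C\left(\|Y\|^2+\int|X|_\sigma^2+\|\partial^\alpha w\|^2
+\varepsilon\rho^2\right)~.
\end{equation}

We now combine the estimates in the functional
\begin{equation}
\mathcal L=\sum_{1\le|\alpha|\le s}\left(\mathcal I_\alpha
+\epsilon_2\int v\cdot\nabla\vartheta\right)+\|w\|_{H^s}^2+|\bar a|^2~,
\end{equation}
where $\epsilon_2>0$ is a small fixed constant. Each $\psi$ has zero mean. By
Poincar\'e's inequality, $\rho^2$ is thus equivalent to
$\sum_\alpha(\|\dot\psi\|^2+\|\nabla\psi\|^2)+|\bar a|^2$. For small
$\epsilon_2$ and $\varepsilon$, Eqs.~\eqref{eq:energy} and \eqref{eq:ell} give
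$c\rho^2\le\mathcal L\le C\rho^2$. Adding \eqref{eq:d1}, \eqref{eq:d2} and
\eqref{eq:d3}, and then using \eqref{eq:aux} and \eqref{eq:ell}, we find
\begin{equation}
\dot{\mathcal L}\le-c\left[\sum_\alpha\left(\mathcal D_\alpha
+\|\nabla\vartheta\|^2\right)+\|w\|_{H^s}^2+|\bar a|^2\right]
+C\varepsilon\rho^2\le-(c'-C'\varepsilon)\rho^2~.
\end{equation}
There are therefore $\varepsilon_0,\gamma>0$ such that, while
$\varepsilon\le\varepsilon_0$,
\begin{equation}
\rho(t)\le Ce^{-\gamma t}\rho(0)~,\qquad
\varepsilon(t)\le\|\phi(0)\|_{L^\infty}+C\int_0^t\rho+\rho(t)
\le C_0\,\varepsilon(0)~.
\end{equation}
If $\varepsilon(0)<\varepsilon_0/C_0$, then by continuity $\varepsilon$ never
reaches $\varepsilon_0$. The continuation criterion of Sec.~\ref{sec:causal}
then extends the solution to all $t\ge0$. Since $\dot\phi$ and $\nabla\phi$
decay exponentially in $H^s$, the fields converge exponentially in $H^{s+1}$ to
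a constant. This proves statement (C).

\section{Discussion}\label{sec:discussion}

We have shown that first order fluids with arbitrary higher-form charges have a
causal, stable and well-posed formulation under conditions (I) and (II). The
search for a frame reduces to the single inequality \eqref{eq:tau}. This extends
the existence of frames in~\cite{Armas26} from one $0$-form charge to any
collection of higher-form charges, and from linear to nonlinear statements. The
constitutive relations of~\cite{AGJP} remain valid as the restriction of
\eqref{eq:landau} to decomposable states, but for $2\le q\le D-3$ the evolution
does not stay within those states.

The following questions are not settled here.

\textbf{Thermodynamic frames:} The shift $\Psi$ need not vanish in an
inhomogeneous equilibrium. On such backgrounds $u^\mu/T$ is a Killing vector
only up to derivative corrections, as in the non-thermodynamic frames
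of~\cite{Armas26}. We do not know whether a thermodynamic frame with properties
(A)--(C) always exists. As is usual for causal first order theories, the second
law holds up to terms of third order in derivatives.

\textbf{Hall transport and anomalies:} The symmetry of $\sigma$ is essential in
\eqref{eq:symbol}. Hall coefficients, first order hydrostatic terms, anomalies
and higher-group conservation laws lie outside our assumptions. So do fluids
with a vanishing shear viscosity or resistivity.

\textbf{Gravity:} We have kept the metric fixed. Coupling to Einstein's
equations brings second derivatives of the metric into \eqref{eq:ext2} and
requires a separate argument. It would also be useful to compute the
coefficients counted in \eqref{eq:count} from black branes that carry
intersecting dissolved charges.

\appendix

\section{The frame for magnetohydrodynamics}\label{app:mhd}

In this appendix we evaluate \eqref{eq:tau} for one species with
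$P=P_0(T)+\frac12\mu\cdot\mu$, so that $Q=\mu$. For $q=1$ and $D=4$ this is
conventional magnetohydrodynamics, with $\mu$ the comoving magnetic field. The
formulae hold for all $q$. Let $w_0=TS>0$, $b^2=\mu\cdot\mu$ and
$c_s^2=S/(T\partial_TS)$, and assume $0<c_s^2<1$. Then
\begin{equation}
\chi(\psi,\psi)=\frac{w_0}{c_s^2}\,\vartheta^2+|m+\vartheta\mu|^2
+w_0|v|^2+|v\wedge\mu|^2
\end{equation}
is positive definite. The matrix $\sA(k)$ only connects $v$ with
$(\vartheta,m)$, so its norm can be computed on $\psi=(0,v,0)$. For unit $k$,
\begin{equation}
|\chi^{-1}\sA(k)\psi|^2=c_s^2w_0(k\cdot v)^2+|\imath_k(v\wedge\mu)|^2
\le c_s^2w_0|v|^2+|v\wedge\mu|^2~.
\end{equation}
Hence $1-c_*^2\ge(1-c_s^2)w_0/(w_0+b^2)$, and (I) holds at every field strength.

Suppose that $\sigma$ does not mix $X_T$ with $X_J$, as when parity and charge
conjugation are symmetries. Let $\bar\eta$ and $\bar\Omega$ be the largest
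eigenvalues of its two blocks, so that
$|\sB(k)\psi|_\sigma^2\le\bar\eta|v|^2+\bar\Omega|m|^2$. The Cauchy--Schwarz
inequality gives
$|m|^2\le(1+c_s^2b^2/w_0)(|m+\vartheta\mu|^2+w_0\vartheta^2/c_s^2)$. Under (II),
statements (A)--(C) therefore hold whenever
\begin{equation}
\tau>\frac{w_0+b^2}{(1-c_s^2)\,w_0^2}\,
\max\left\{\bar\eta,\ \bar\Omega\,(w_0+c_s^2b^2)\right\}~.
\end{equation}

As a check, consider a neutral fluid in $D=4$ with viscosities $\eta$ and
$\zeta$. The squared characteristic speeds that follow from \eqref{eq:symbol}
are
\begin{equation}
\frac\eta{\tau w_0}~,\qquad c_s^2~,\qquad
c_s^2+\frac{\zeta+\frac43\eta}{\tau w_0}~.
\end{equation}
In the notation of~\cite{Armas26}, the frame \eqref{eq:explicit} is
$c_s^2\varepsilon_1=\pi_1=\theta_1=-\varepsilon_2=-\theta_2=\tau w_0$ and
$\pi_2=-\zeta-c_s^2\tau w_0$. Substituting these values into Eq.~(1.23) of that
paper gives the same three speeds.

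\begin{thebibliography}{99}
\footnotesize

\bibitem{HL} W.~A.~Hiscock and L.~Lindblom, \emph{Generic instabilities in
first-order dissipative relativistic fluid theories}, Phys.\ Rev.\ D {\bf 31}
(1985) 725.

\bibitem{GKSW} D.~Gaiotto, A.~Kapustin, N.~Seiberg and B.~Willett,
\emph{Generalized global symmetries}, arXiv:1412.5148.

\bibitem{Schubring} D.~Schubring, \emph{Dissipative string fluids},
Phys.\ Rev.\ D {\bf 91} (2015) 043518.

\bibitem{GHI} S.~Grozdanov, D.~M.~Hofman and N.~Iqbal, \emph{Generalized global
symmetries and dissipative magnetohydrodynamics}, Phys.\ Rev.\ D {\bf 95} (2017)
096003.

\bibitem{HK17} J.~Hernandez and P.~Kovtun, \emph{Relativistic
magnetohydrodynamics}, JHEP {\bf 05} (2017) 001.

\bibitem{AGJP} J.~Armas, J.~Gath, A.~Jain and A.~V.~Pedersen, \emph{Dissipative
hydrodynamics with higher-form symmetry}, JHEP {\bf 05} (2018) 192,
arXiv:1803.00991.

\bibitem{AJ18} J.~Armas and A.~Jain, \emph{Magnetohydrodynamics as
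superfluidity}, Phys.\ Rev.\ Lett.\ {\bf 122} (2019) 141603; \emph{One-form
superfluids \& magnetohydrodynamics}, JHEP {\bf 01} (2020) 041.

\bibitem{GS} P.~Glorioso and D.~T.~Son, \emph{Effective field theory of
magnetohydrodynamics from generalized global symmetries}, arXiv:1811.04879.

\bibitem{AJ19} J.~Armas and A.~Jain, \emph{Viscoelastic hydrodynamics and
holography}, arXiv:1908.01175.

\bibitem{AJ23} J.~Armas and A.~Jain, \emph{Approximate higher-form symmetries,
topological defects, and dynamical phase transitions}, arXiv:2301.09628.

\bibitem{BNL} B.~Bobell, R.~Nandkishore and A.~Lucas, \emph{On higher-form
fracton hydrodynamics with momentum conservation}, arXiv:2610.26862.

\bibitem{FT} H.~Freist\"uhler and B.~Temple, \emph{Causal dissipation for the
relativistic dynamics of ideal gases}, Proc.\ R.\ Soc.\ A {\bf 473} (2017)
20160729; H.~Freist\"uhler, \emph{A causal formulation of dissipative
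relativistic fluid dynamics with or without diffusion}, arXiv:2301.05424.

\bibitem{BDN} F.~S.~Bemfica, M.~M.~Disconzi and J.~Noronha, \emph{Causality and
existence of solutions of relativistic viscous fluid dynamics with gravity},
arXiv:1708.06255; \emph{First-order general-relativistic viscous fluid
dynamics}, arXiv:2009.11388.

\bibitem{Kovtun} P.~Kovtun, \emph{First-order relativistic hydrodynamics is
stable}, arXiv:1907.08191; R.~E.~Hoult and P.~Kovtun, \emph{Stable and causal
relativistic Navier-Stokes equations}, arXiv:2004.04102.

\bibitem{SA} F.~Schianchi and F.~Abalos, \emph{A strongly hyperbolic viscous
relativistic hydrodynamics theory with first-order charge current},
arXiv:2602.20254.

\bibitem{Patel} T.~Patel, H.~V.~Hirvonen, F.~S.~Bemfica, M.~M.~Disconzi,
J.~Noronha and J.-F.~Paquet, \emph{Mathematical foundations and numerical
simulations of BDNK hydrodynamics: from heavy-ion collisions to astrophysics},
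arXiv:2611.09582.

\bibitem{Sroczinski} M.~Sroczinski, \emph{Asymptotic stability of homogeneous
states in the relativistic dynamics of viscous, heat-conductive fluids},
Arch.\ Ration.\ Mech.\ Anal.\ {\bf 231} (2019) 91; H.~Freist\"uhler and
M.~Sroczinski, \emph{A class of uniformly dissipative symmetric
hyperbolic-hyperbolic systems}, J.\ Differential Equations {\bf 288} (2021) 40.

\bibitem{Armas26} J.~Armas, \emph{Stable and causal frames for BDNK
hydrodynamics}, arXiv:2610.28984.

\bibitem{AC} J.~Armas and F.~Camilloni, \emph{A stable and causal model of
magnetohydrodynamics}, JCAP {\bf 10} (2022) 039, arXiv:2201.06847.

\bibitem{HK24} R.~E.~Hoult and P.~Kovtun, \emph{Causality in dissipative
relativistic magnetohydrodynamics}, arXiv:2411.04966.

\bibitem{LJAP} R.~Lier, A.~Jain, J.~Armas and O.~Porth, \emph{Resistive
relativistic magnetohydrodynamics without Amp\`ere's law}, arXiv:2501.04638.

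\bibitem{LAP} R.~Lier, J.~Armas and O.~Porth, \emph{Finite-volume scheme for
first-order viscoresistive relativistic magnetohydrodynamics}, arXiv:2606.22691.

\bibitem{Cordeiro} I.~Cordeiro et al., \emph{Causality bounds on dissipative
general-relativistic magnetohydrodynamics}, arXiv:2312.09970.

\bibitem{MD} E.~R.~Most and S.~J.~Dunham, \emph{Nonlinearly causal
general-relativistic two-fluid dissipative magnetohydrodynamics},
arXiv:2609.21923.

\bibitem{Godunov} S.~K.~Godunov, \emph{Symmetric form of the equations of
magnetohydrodynamics}, Numer.\ Methods Mech.\ Contin.\ Medium {\bf 1} (1972) 26.

\bibitem{HLR} F.~M.~Haehl, R.~Loganayagam and M.~Rangamani, \emph{Adiabatic
hydrodynamics: the eightfold way to dissipation}, arXiv:1502.00636.

\bibitem{JX} S.~Jin and Z.~Xin, \emph{The relaxation schemes for systems of
conservation laws in arbitrary space dimensions}, Comm.\ Pure Appl.\ Math.\
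{\bf 48} (1995) 235.

\bibitem{KWB} A.~M.~Knapp, E.~J.~Walker and T.~W.~Baumgarte, \emph{Illustrating
stability properties of numerical relativity in electrodynamics},
Phys.\ Rev.\ D {\bf 65} (2002) 064031; C.~Gundlach and
J.~M.~Mart\'in-Garc\'ia, \emph{Symmetric hyperbolic form of systems of
second-order evolution equations subject to constraints}, Phys.\ Rev.\ D
{\bf 70} (2004) 044031.

\bibitem{Kato} T.~Kato, \emph{The Cauchy problem for quasi-linear symmetric
hyperbolic systems}, Arch.\ Ration.\ Mech.\ Anal.\ {\bf 58} (1975) 181.

\bibitem{Majda} A.~Majda, \emph{Compressible fluid flow and systems of
conservation laws in several space variables}, Springer (1984), Ch.~2.

\bibitem{Geroch} R.~Geroch, \emph{Partial differential equations of physics},
arXiv:gr-qc/9602055.

\bibitem{GAH} L.~Gavassino, M.~Antonelli and B.~Haskell, \emph{Thermodynamic
stability implies causality}, Phys.\ Rev.\ Lett.\ {\bf 128} (2022) 010606.

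\bibitem{SK} Y.~Shizuta and S.~Kawashima, \emph{Systems of equations of
hyperbolic-parabolic type with applications to the discrete Boltzmann equation},
Hokkaido Math.\ J.\ {\bf 14} (1985) 249.

\end{thebibliography}
\end{document}
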